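# Solitary waves, bores and a limiting speed for deep internal waves with currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Internal waves above an infinitely deep, sheared layer are usually described by the Benjamin–Ono (BO) equation, which has solitons of every supercritical speed. We study the full two-layer Euler equations instead. We prove that the BO solitons, and their amplitude–energy law, are limits of exact solutions. When the lower layer is sufficiently sheared, however, symmetric solitary waves of any amplitude obey an explicit speed limit. The limit is sharp near the shear at which the BO nonlinearity vanishes, and at the limiting speed there is a bore. In an explicit range of parameters we also construct bores of arbitrarily large height.

## 1 Introduction

In the equatorial ocean, internal waves travel along a pycnocline that separates a thin upper layer from a much deeper one, and both layers carry sheared currents. Long waves of small amplitude in this setting are modelled by the BO equation [1, 2]. Its coefficients for two layers of constant vorticity were derived in [3, 4]. Ivanova [5] used them to compare sheared and irrotational solitons of equal energy, and observed that the model loses its solitons when its nonlinear coefficient $\mathscr A$ vanishes. These conclusions concern the asymptotic model.

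For the Euler equations with a deep lower layer, Amick [6] and Sun [7] constructed small solitary waves without vorticity. Rowan and Wan [8] did so for a single deep fluid of constant vorticity. Bores, which connect two different interface levels, are known in channels of finite depth. Small ones were found by Amick and Turner [9]. Chen, Walsh and Wheeler obtained small bores with vorticity in the upper layer [10] and large irrotational bores [11]. We know of no earlier construction of a bore in infinite depth.

Here we treat the Euler equations in the configuration of [5]. Let $\rho,\gamma$ and $\rho_1,\gamma_1$ be the density and vorticity of the lower and upper layers. We prove four results.

1. If $4\rho\gamma^2\ge\rho_1\gamma_1^2$, every symmetric solitary wave is slower than an explicit speed $U_*$. When $\mathscr A=0$ there is no supercritical one of any amplitude (Theorem 1).
2. Near $\mathscr A=0$, solitary waves exist at every supercritical speed below $U_*$, and a bore exists at $U_*$ (Theorem 2).
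3. Whenever $\mathscr A\neq0$, there are exact solitary waves converging to the BO soliton, uniformly and in $L^2$ (Theorem 3).
4. In an explicit range with no smallness assumption, a bore exists if and only if $4\rho\gamma^2>\rho_1\gamma_1^2$ (Theorem 4).

The proofs use Benjamin's conjugate flows [12] and the fixed-point index on bell-shaped functions, as in Benjamin, Bona and Bose [13]. They also use the comparison principle for two-phase problems (see [14]) and the variational method of Alt, Caffarelli and Friedman [15].

## 2 Problem Formulation and Governing Equations

The fluids have densities $\rho>\rho_1>0$ and lie below a rigid lid $z=h$. The undisturbed interface is $z=0$, and the current is $\kappa+\gamma z$ below it and $\kappa+\gamma_1z$ above it. For a wave of speed $c$ put
$$U=c-\kappa,\qquad \lambda=g(\rho-\rho_1),\qquad \Gamma=\rho\gamma-\rho_1\gamma_1 .$$
We take $U>0$. Left-running waves are covered by changing the signs of $\gamma$ and $\gamma_1$.

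In the moving frame the stream functions are
$$\psi=\phi-f(z),\qquad \psi_1=\phi_1-f_1(z),\qquad f=Uz-\tfrac12\gamma z^2,\qquad f_1=Uz-\tfrac12\gamma_1z^2 .$$
Given an interface $\Sigma$, the functions $\phi,\phi_1$ are the unique bounded harmonic functions below and above it with
$$\psi=\psi_1=0\ \text{ on }\Sigma,\qquad \phi_1=0\ \text{ on }z=h. \tag{1}$$
The steady Euler equations then reduce to continuity of the pressure:
$$M:=\frac{\rho_1}{2}\big(|\nabla\psi_1|^2-U^2\big)-\frac{\rho}{2}\big(|\nabla\psi|^2-U^2\big)=\lambda z\quad\text{on }\Sigma. \tag{2}$$

A *travelling wave* is a solution in which $\Sigma$ is an embedded $C^{1,\alpha}$ curve in $\{z<h\}$. Outside a compact set, $\Sigma$ must be a graph $z=\eta(x)$ of bounded $C^{1,\alpha}$ norm, with $\eta(+\infty)=0$ and $\eta(-\infty)=s<h$. It is a *solitary wave* if $s=0$ and $\Sigma$ is not flat, and a *bore* of height $s$ if $s\ne0$. Overhanging interfaces and critical layers are allowed.

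Define
$$\lambda_0(U)=\frac{\rho_1U^2}{h}+\Gamma U,\qquad m=U-\frac{\gamma_1h}{2},\qquad \nu=\frac{4\rho\gamma^2-\rho_1\gamma_1^2}{12\rho_1}.$$
The linear long-wave speed $U_0$ is the positive root of $\lambda_0(U)=\lambda$, and $\lambda_0'(U_0)>0$. Speeds $U>U_0$ are *supercritical*. With $m_0=U_0-\gamma_1h/2$ and $D=-i\partial_x$, the model of [3, 5] is
$$\eta_t+(\kappa+U_0)\eta_x+\mathscr A\eta\eta_x-\mathscr B|D|\eta_x=0,\qquad
\mathscr A=\frac{3\rho_1(\nu h^2-m_0^2)}{h^2\lambda_0'(U_0)},\quad \mathscr B=\frac{\rho U_0^2}{\lambda_0'(U_0)}. \tag{3}$$

## 3 The Flow Force and the Limiting Speed

Put $\Pi(z)=\frac12\Gamma Uz^2-\frac16(\rho\gamma^2-\rho_1\gamma_1^2)z^3$. On a vertical line that meets $\Sigma$ once, transversally, at height $\eta(x)$, define the reduced flow force
$$H(x)=\frac\rho2\int_{-\infty}^{\eta}(\phi_z^2-\phi_x^2)\,dz+\frac{\rho_1}2\int_\eta^h(\phi_{1,z}^2-\phi_{1,x}^2)\,dz+\Pi(\eta).$$
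The first integral converges, because $\phi$ is bounded and harmonic and so $|\nabla\phi|\le C/|z|$ at depth.

**Lemma 1.** *If (1) holds, then $H(x_2)-H(x_1)=\int M\,dz$, integrated along the arc of $\Sigma$ between the two lines.*

*Proof.* The field $V=\big(\frac12(\phi_z^2-\phi_x^2),\,-\phi_x\phi_z\big)$ is divergence free. On $\Sigma$ we have $\nabla\phi=\nabla\psi+(0,f')$, where $\nabla\psi$ is normal. With $n\,ds=(-dz,dx)$ this gives
$$V\cdot n\,ds=\tfrac12\big(|\nabla\psi|^2-f'^2\big)\,dz.$$
The same holds in the upper layer, and there is no flux through the lid or at infinite depth. Apply the divergence theorem in both layers and use $2\Pi'=\rho_1(f_1'^2-U^2)-\rho(f'^2-U^2)$. ∎

For the flat interface $z=s$ we have $\phi=f(s)$ and $\phi_1=f_1(s)(h-z)/(h-s)$. Then $H$ equals
$$P(s)=\frac{\rho_1f_1(s)^2}{2(h-s)}+\Pi(s)=\frac{s^2}{2}W(s),\qquad W(s)=\lambda_0(U)+\rho_1s\Big(\frac{m^2}{h(h-s)}-\nu\Big). \tag{4}$$
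Direct calculation gives
$$M(s)=P'(s)=sW(s)+\tfrac12s^2W'(s),\qquad W'(s)=\rho_1\Big(\frac{m^2}{(h-s)^2}-\nu\Big). \tag{5}$$
At either end of a travelling wave the flow converges to the corresponding flat flow, by Schauder estimates and uniqueness in (1). Lemma 1 and dominated convergence therefore give
$$H=\tfrac12\lambda\eta^2 \tag{6}$$
for every travelling wave.

Suppose that $\nu\ge0$ and put $\omega=\sqrt\nu$. Completing the square in (4) gives, for either sign,
$$W(s)=\lambda_\pm(U)+\rho_1\frac{\big(m\mp\omega(h-s)\big)^2}{h-s},\qquad \lambda_\pm(U)=(\rho\gamma\pm2\rho_1\omega)U-\rho_1h\Big(\omega\pm\frac{\gamma_1}2\Big)^2 .$$
Hence
$$W(s)\ge\lambda_*(U):=\max_\pm\lambda_\pm(U)=\lambda_0(U)-\frac{\rho_1}{h}\big(|m|-\omega h\big)^2. \tag{7}$$
If $\omega m\neq0$, then $W$ is strictly convex and equality holds only at
$$s_*=h-|m|/\omega .$$
Define
$$\boxed{\;U_*=\min_{\pm}\ \frac{g(\rho-\rho_1)+\rho_1h\,(\omega\pm\gamma_1/2)^2}{\rho\gamma\pm2\rho_1\omega}\;} \tag{8}$$
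where only positive denominators are admitted, and $U_*=\infty$ if there are none. In particular $U_*$ is finite when $\gamma>0$.

For $U>0$, the sign of $\lambda_*(U)-\lambda$ is that of $U-U_*$. By (3) and (7), $U_*\ge U_0$, with equality exactly when $\mathscr A=0$.

**Theorem 1.**

*(a) If a symmetric solitary wave meets its axis of symmetry at height $a$, then $W(a)<\lambda$. Consequently $U<U_*$ if $\nu\ge0$. If $\nu>0$ and $U\ge U_0$, then $a$ lies strictly between $0$ and $h-m^2/(\nu h)$.*

*(b) If $\mathscr A=0$, there is no symmetric solitary wave with $U\ge U_0$.*

*(c) If a bore exists, then $\nu\geq0$ and $U=U_*$. Its height is $s_*$ if $\nu>0$. The case $\nu=0$ requires $\mathscr A=0$.*

*Proof.* (a) The reflection reverses the curve $\Sigma$. Hence $\Sigma$ meets the axis $x=0$ exactly once, and is horizontal there. On the axis $\phi_x=\phi_{1,x}=0$. By (6) and the Cauchy–Schwarz inequality in the upper layer,
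$$\tfrac12\lambda a^2\ge P(a)+\frac\rho2\int_{-\infty}^a\phi_z(0,z)^2\,dz .$$
If the integral vanished, $\phi$ would be constant by unique continuation. Then $f(z)$ would be constant on $\Sigma$, and $\Sigma$ would be flat. Thus $a\ne0$ and $W(a)<\lambda$. The remaining claims follow from (7) and (4).

(b) By (3), $\mathscr A=0$ implies $\nu\ge0$, and then $U_*=U_0$.

(c) Letting $x\to-\infty$ in (2) and (6) gives $W(s)=\lambda$ and $W'(s)=0$. Thus $m^2=\nu(h-s)^2$, so $\nu\geq0$ and $\lambda=\lambda_*(U)$. If $\nu=0$, then $m=0$ and $W\equiv\lambda_0(U)$, so $U=U_0$ and $\mathscr A=0$. ∎

## 4 Small-Amplitude Waves and the Benjamin–Ono Limit

In this section $\Sigma$ is the graph of a small function $\eta$, and (2) reads $M(\eta)=\lambda\eta$. The operator $M$ does not involve $g$, so we may vary $\lambda$ freely. We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the norms of $C_b^{0,1/2}(\mathbb R)$ and $C_b^{1,1/2}(\mathbb R)$. All constants are locally uniform in the parameters. A function is *bell-shaped* if it is even, nonnegative and nonincreasing on $[0,\infty)$.

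### 4.1 A comparison principle

**Lemma 2.** *There is $\delta>0$ such that the following hold in the ball $\|\eta\|_1\le3\delta$.*

*(a) The map $M:C_b^{1,1/2}\to C_b^{0,1/2}$ is analytic with bounded derivatives, and*
$$M'(0)=\lambda_0+L,\qquad L=U^2\big(\rho|D|+\rho_1(D\coth hD-h^{-1})\big).$$

*(b) If $\eta_n\to\eta$ locally uniformly, then $M(\eta_n)\to M(\eta)$ and $H(\eta_n)\to H(\eta)$ locally uniformly.*

*(c) If $\eta\le\tilde\eta$ for $|x-x_0|\le r$, where $2\le r\le\infty$, and $\eta(x_0)=\tilde\eta(x_0)$, then*
$$M(\eta)(x_0)\ge M(\tilde\eta)(x_0)-C(\|\eta\|_\infty+\|\tilde\eta\|_\infty)/r .$$

*(d) Fix a large constant $K$. For small $\|p\|_0$, the equation $M(\zeta)+K\zeta=p$ has a unique solution $\zeta=Tp$ with $\|\zeta\|_1\le\delta$, and $\|Tp\|_1\le C\|p\|_0$. The map $T$ preserves order. If $p\le p(2y-\cdot)$ on $[y,\infty)$, then $Tp$ has the same property.*

*Proof.* (a) Flatten the interface by $(x,z)\mapsto(x,z+\vartheta(z)\eta(x))$, where $\vartheta\in C_c^\infty(-h,h)$ and $\vartheta(0)=1$. Laplace's equation becomes $\operatorname{div}((I+A_\eta)\nabla\phi)=0$. The matrix $A_\eta\in C_b^{0,1/2}$ is analytic in $\eta$, is supported in $|z|\le h$, and vanishes for $\eta=0$.

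The gradient of the Dirichlet Green function of the lower half-plane is integrable over $-h<z<0$, uniformly in the pole. So for $G$ supported in that strip, the bounded solution of $\Delta w=\operatorname{div}G$ with zero boundary values satisfies $\|w\|_\infty\le C\|G\|_\infty$. Schauder estimates then give $\|w\|_{C^{1,1/2}}\le C\|G\|_{C^{0,1/2}}$. The same is true in the upper strip. A Neumann series proves analyticity, and linearising (2) gives $M'(0)$.

(b) This follows from Arzelà–Ascoli, uniqueness in (1), and dominated convergence.

(c) For small $\delta$ we have $\psi_z<0$ and $\psi_{1,z}<0$ in the band $|z|\le3\delta$. There $\psi\ge0$ below the interface and $\psi_1\le0$ above it. If $\eta\le\tilde\eta$ everywhere, the maximum principle for bounded harmonic functions gives
$$\tilde\psi\ge\psi\ \text{ below }\eta,\qquad \tilde\psi_1\ge\psi_1\ \text{ above }\tilde\eta. \tag{9}$$
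At a contact point, therefore, $\tilde\psi_z\le\psi_z<0$ and $\psi_{1,z}\le\tilde\psi_{1,z}<0$. The slopes agree there, and (c) follows for $r=\infty$.

For finite $r$, restrict both regions to $|x-x_0|<r$. Then (9) holds after adding $C(\|\eta\|_\infty+\|\tilde\eta\|_\infty)\mu$ to the left sides, where $\mu$ is the harmonic measure of the vertical boundaries. Comparison with the half-strips in $z<h$ and $z>-h$ gives $\mu\le C/r$ within unit distance of the contact point. The boundary Schauder estimate gives $|\nabla\mu|\le C/r$ at that point, which proves (c).

(d) The operator $M'(0)-(\rho+\rho_1)U^2|D|$ is bounded on $C_b^{0,1/2}$. For $k>0$, the resolvent $(|D|+k)^{-1}$ has norm at most $1/k$ on this space, and maps it onto $C_b^{1,1/2}$. Hence $M'(0)+K$ is invertible for large $K$, and the inverse function theorem gives $T$. We also take $K$ larger than the Lipschitz constant $C_0$ of $M$.

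Let $\zeta,\tilde\zeta$ be solutions for $p\le\tilde p$, and suppose that $t=\sup(\zeta-\tilde\zeta)>0$. Passing to a limit of translates by (b), we may assume that the supremum is attained at some $x_0$. At that point (c) gives
$$M(\zeta)\ge M(\tilde\zeta+t)\ge M(\tilde\zeta)-C_0t .$$
Then $p(x_0)-\tilde p(x_0)\ge(K-C_0)t>0$, a contradiction. This proves order preservation and uniqueness.

For the last claim put $\tilde\zeta=\zeta(2y-\cdot)$, and suppose that $t=\sup_{x\ge y}(\zeta-\tilde\zeta)>0$. If the supremum is approached at infinity, the preceding argument applies. Otherwise it is attained at some $x_0>y$. On the line $x=y$, the stream functions of $\zeta$ and $\tilde\zeta$ agree, and those of $\tilde\zeta+t$ are no smaller, by (9). The maximum principle now gives (9) in $x>y$ for the pair $\zeta,\tilde\zeta+t$. The same contradiction follows. ∎

In particular, $T$ preserves bell-shaped functions. The properties above are unchanged if $M(\eta)$, $H(\eta)$, $W(s)$ are replaced by $-M(-\eta)$, $H(-\eta)$, $W(-s)$. We use this *reversal* to treat depressions as elevations.

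### 4.2 An existence alternative

**Proposition 3.** *Let $0<a_0<a_1<b$ with $b$ sufficiently small, let $x_1\ge0$, and let $0<\lambda<\lambda_0<\lambda_1\le\lambda_0+1$. Assume that*

- *$W'<0$ on $(0,a_1]$ and $W(a_0)>\lambda$;*
- *either $x_1=0$ or $M(b)>\lambda_1b$.*

*Then there is a bell-shaped solitary wave with $\|\eta\|_1\le Cb$ and $M(\eta)=\lambda'\eta$, for which one of the following holds:*

*(i) $\lambda'=\lambda$ and $\eta(0)\ge a_0$;*

*(ii) $\lambda\le\lambda'\le\lambda_1$ and $\eta(x_1)=a_1$.*

*Proof.* Let $\mathcal X$ be the set of bell-shaped functions bounded by $b$ and with Lipschitz constant at most $Bb$. It is convex, and compact for the norm $\sup|\eta|/(1+|x|)$. Fix a smooth, compactly supported, bell-shaped $\chi$ equal to $1$ near $0$. For large $n$ and $0\le\tau\le K+\lambda_1$ put
$$\Phi_{n,\tau}(\eta)=\min\Big\{b,\ T\big(\chi(\cdot/n)(\tau\eta+1/n)\big)\Big\}.$$
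By interpolation, the argument of $T$ has norm at most $C\sqrt B\,b$. Choose $B$ large and then $b$ small. By Lemma 2, $\Phi_{n,\tau}$ maps $\mathcal X$ into itself and is continuous in $(\tau,\eta)$.

*Step 1: limits of fixed points.* Let $\eta_n=\Phi_{n,\tau_n}(\eta_n)$, with $\eta_n(x_1)\le a_1$ and $\tau_n\to K+\lambda'$. The truncation at $b$ is inactive for large $n$. This is clear if $x_1=0$, and otherwise follows by comparison with $T(M(b)+Kb)=b$. Hence $\|\eta_n\|_1\le Cb$ and
$$M(\eta_n)+K\eta_n=\chi(\cdot/n)(\tau_n\eta_n+1/n). \tag{10}$$
Letting $x\to\infty$ shows that $\eta_n(\infty)=0$. By Lemma 1,
$$H(\eta_n)(0)=\int_0^\infty M(\eta_n)|\eta_n'|\,dx\le\tfrac12(\tau_n-K)\eta_n(0)^2+b/n .$$
A subsequence therefore converges to a solution of $M(\eta)=\lambda'\eta$ on which the constant $H-\frac12\lambda'\eta^2$ is nonpositive.

Suppose that $s=\eta(\infty)$ is positive. Then $W(s)\le\lambda'$. But $s\le a_1$, so (5) gives $\lambda'=W(s)+\frac12sW'(s)<W(s)$, a contradiction. Thus $\eta$ is zero or a solitary wave.

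*Step 2: the index near zero.* We use the fixed-point index on $\mathcal X$ [16] and the relatively open sets
$$O_0=\{\eta(0)<a_0\}\subset O_1=\{\eta(x_1)<a_1\}.$$
For large $n$ and $\tau\le K+\lambda$, no fixed point has $\eta(0)=a_0$. Otherwise Step 1 would give a solitary wave with $W(a_0)>\lambda\geq\lambda'$. This contradicts the first assertion of Theorem 1(a), whose proof applies to any real $\lambda'$. The map $\Phi_{n,0}$ is constant, with value in $O_0$. So $\Phi_{n,K+\lambda}$ has index $1$ on $O_0$.

*Step 3: for large $n$, the map $\Phi_{n,K+\lambda_1}$ has no fixed point in $\overline{O_1}$.* Put $q=(1+k^2x^2)^{-1}$ and $\beta=q-\frac14$. On the compact set $\{\beta\ge0\}$,
$$|D|\beta=k(2q^2-q)\le k\big(2\beta-\tfrac18\big).$$
The remaining part of $L\beta$ is $O(k^2)$. For a small fixed $k$ we thus have $M'(0)\beta\le\lambda_1\beta-c_1$ on this set, with $c_1>0$.

Suppose that fixed points $\eta_n$ exist along a subsequence. Let $t_n\ge0$ be the largest number with $t_n\beta(\cdot-y)\le\eta_n$. By Step 1 we can fix $y$ so that $t_n$ is eventually as small as we wish. At a contact point, (10) and Lemma 2(c) give
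$$\lambda_1t_n\beta+\frac1n=M(\eta_n)\le t_n(\lambda_1\beta-c_1)+Ct_n^2,$$
which is impossible.

*Step 4.* Suppose that no wave satisfies (ii). By Step 1, for large $n$ there is no fixed point on $\partial O_1$ with $K+\lambda\le\tau\le K+\lambda_1$. By Step 3, $\Phi_{n,K+\lambda}$ has index $0$ on $O_1$. By Step 2, it has a fixed point in $O_1\setminus O_0$. A limit of these fixed points satisfies (i). ∎

### 4.3 The exact range of speeds near critical shear

**Theorem 2.** *Fix parameters with $\nu>0$ and $\mathscr A=0$. For all sufficiently close parameters with $\mathscr A\ne0$:*

*(a) a symmetric solitary wave of speed $U>U_0$ exists if and only if $U<U_*$;*

*(b) a bore exists if and only if $U=U_*$.*

*The waves can be chosen so that $\mathscr A\eta$ is bell-shaped in (a), and nonnegative and monotone in (b).*

*Proof.* Necessity is Theorem 1. Let $U_0<U\le U_*$, so that $\lambda_*\le\lambda<\lambda_0$. By (7), $s_*$ does not vanish on this range of speeds, and so it has the sign of $\mathscr A$. After reversal we may assume that $s_*>0$.

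Let $b>s_*$ be the nonzero root of $W(b)=\lambda_0$. As the parameters approach the fixed ones, $U_*-U_0\to0$ and $m^2-\nu h^2\to0$, so $b$ is small. Since $W'(b)>0$, (5) gives $M(b)>\lambda_1b$ for some $\lambda_1\in(\lambda_0,\lambda_0+1]$. Put $a_1=s_*/2$.

Consider bell-shaped solitary waves $\eta_n$ with $\|\eta_n\|_1\le Cb$ and parameters $\lambda_n\to\lambda'$. Suppose that $\eta_n(x_n)=a_1$, where $x_n\to\infty$. A subsequence of $\eta_n(\cdot+x_n)$ converges to a nonincreasing solution with $\eta(0)=a_1$ and $H=\frac12\lambda'\eta^2$. Each of its two limits $s$ is either zero or satisfies $W(s)=\lambda'$ and $W'(s)=0$. Since $0<a_1<s_*$,
$$\text{the limit is a bore from }s_*\text{ to }0,\text{ and }\lambda'=\lambda_*. \tag{11}$$

(a) Here $\lambda>\lambda_*$. Choose $a_0<a_1$ with $W(a_0)>\lambda$. By (11), alternative (ii) of Proposition 3 fails for large $x_1$. Hence (i) holds.

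(b) Here $\lambda=\lambda_*$. The argument for (a) gives solitary waves $\eta_n$ for parameters $\lambda_n\downarrow\lambda_*$. Since $W(\eta_n(0))<\lambda_n$, we have $\eta_n(0)\to s_*$. Choose $x_n>0$ with $\eta_n(x_n)=a_1$.

If $x_n$ had a bounded subsequence, a limit would be a bell-shaped solution satisfying (6), with $\eta(0)=s_*$ and $\eta(\infty)\le a_1$. As above, $\eta(\infty)=0$, and this contradicts Theorem 1(a). So $x_n\to\infty$, and (11) gives the bore. ∎

### 4.4 Convergence to the soliton

**Theorem 3.** *Let $\mathscr A\ne0$. For every sufficiently small $\varepsilon>0$ there is a symmetric solitary wave $\eta_\varepsilon$ with $U=U_0+\varepsilon$. As $\varepsilon\to0$,*
$$\frac1\varepsilon\,\eta_\varepsilon\Big(\frac{\mathscr BX}{\varepsilon}\Big)\longrightarrow\frac{4}{\mathscr A(1+X^2)}\qquad\text{in }L^\infty(\mathbb R)\cap L^2(\mathbb R).$$

*Proof.* Put $\sigma=\lambda_0(U)-\lambda\sim\lambda_0'(U_0)\varepsilon$ and $N=\frac12\mathscr A\lambda_0'(U_0)$. At $U=U_0$ we have $W'(0)=-\frac23N$ and $M(s)=\lambda_0s-Ns^2+O(s^3)$. After reversal, $N>0$. For small $\sigma$, Proposition 3 applies with
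$$x_1=0,\qquad (a_0,a_1,b)=(1,3,4)\,\sigma/N,\qquad \lambda_1=\lambda_0+\sigma .$$
It gives waves with $\lambda'=\lambda_0-\theta\sigma$, $|\theta|\le1$, $\|\eta\|_1\le C\sigma$ and $\eta(0)\ge\sigma/N$. Set $u_\sigma(X)=\eta(X/\sigma)/\sigma$.

*Step 1: the limit equation.* If $M_2$ is the quadratic Taylor term of $M$, then
$$L\eta+\theta\sigma\eta=-\sigma^2M_2(\eta/\sigma)+O(\sigma^3)\quad\text{in }L^\infty .$$
The quotient of the symbols of $|D|$ and $L$ is a constant plus an $H^1$ function, so it is a bounded multiplier on $L^\infty$. Hence $(1+|D|)u_\sigma$ is bounded. Since $(1+|D|)^{-1}$ has an integrable kernel, the $u_\sigma$ are equicontinuous. Along a subsequence $\theta$ converges, and $u_\sigma\to u$ locally uniformly.

On bounded sets, $M_2(\xi)$ is the uniform limit of $(M(t\xi)+M(-t\xi))/2t^2$ as $t\to0$. It therefore has the continuity property of Lemma 2(b). For fixed $X$, the translates $u_\sigma(X+\sigma\,\cdot)$ of $\eta/\sigma$ converge locally to the constant $u(X)$. Thus $M_2(\eta/\sigma)(X/\sigma)\to-Nu(X)^2$. Testing against smooth functions gives
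$$\rho U_0^2|D|u+\theta u=Nu^2 .$$

*Step 2: identification.* The function $u$ is bell-shaped with $u(0)>0$, and Theorem 1(a) gives $\theta\le\frac23Nu(0)$. Hence $u$ is not constant. If $Nu(\infty)\ge\theta$, then $|D|u\ge0$. The even extension of the Poisson integral of $u$ would then be bounded and superharmonic in the plane, hence constant. So $Nu(\infty)<\theta$, which forces $\theta>0$ and $u(\infty)=0$.

By Amick and Toland [17], the only positive decaying solutions of $|D|u+u=u^2$ are the translates of $2/(1+X^2)$. Therefore
$$u(X)=\frac{2\theta/N}{1+\big(\theta X/\rho U_0^2\big)^2}.$$
Since $u(0)\le2/N<3/N$, alternative (ii) fails for small $\sigma$. So $\theta=1$ and the whole family converges. The convergence is uniform by monotonicity.

*Step 3: the tail.* Fix a smooth $j$ with $0\le j\le1$, $j(0)=0$, and $j(X)=1$ for $|X|\ge\frac12$. For $r\ge1/\sigma$, let $t\ge0$ be the least number such that
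$$\eta\le\tilde\eta:=t+\eta(r)\,j\big((\cdot-2r)/r\big)\quad\text{on }[r,\infty).$$
Then $\eta(2r)\le t\le\eta(r)$. If $t>0$, contact occurs at some $x_0$ with $|x_0-2r|<r/2$. By Lemma 2(a) and (c),
$$\lambda\eta(x_0)\ge M(\tilde\eta)(x_0)-C\sigma/r\ge\lambda_0\eta(x_0)-C\sigma/r-C\eta(r)^2 .$$
Since $t\le\eta(x_0)$, we obtain $u_\sigma(2X)\le C/X+Cu_\sigma(X)^2$ for $X\geq1$.

By uniform convergence, $Cu_\sigma(X)\le\frac14$ for large $X$ and small $\sigma$. Iteration then gives $u_\sigma(X)\le C'/X$. Dominated convergence proves convergence in $L^2$, and rescaling gives the stated limit. ∎

## 5 Bores of Large Amplitude

We now drop the smallness assumption. The interface may overhang.

**Theorem 4.** *Let $\gamma>0$, $0\le\gamma_1h\le2U_0$ and $\mathscr A<0$. A bore exists if and only if $4\rho\gamma^2>\rho_1\gamma_1^2$. It has speed $U_*$ and height $s_*<0$, and can be chosen so that $z$ is monotone along $\Sigma$.*

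*Proof.* Necessity is Theorem 1(c). Let $\nu>0$ and $U=U_*$. Then $m\ge m_0>\omega h$, so $s_*<0$, and $\lambda=\lambda_*$.

Put $\Psi=\sqrt\rho\,\psi$ below the interface and $\Psi=\sqrt{\rho_1}\,\psi_1$ above it. Condition (2) becomes
$$\rho|\nabla\psi|^2-\rho_1|\nabla\psi_1|^2=Q(z):=(\rho-\rho_1)U^2-2\lambda z ,$$
and $Q>0$ for $z\le0$. We construct $\Psi$ as a local minimiser of
$$\iint\Big(\tfrac12|\nabla\Psi|^2+F(z,\Psi)\Big),\qquad F(z,v)=\sqrt\rho\,\gamma v^+-\sqrt{\rho_1}\,\gamma_1v^-+\tfrac12Q^+(z)\mathbf 1_{\{v>0\}},$$
where $v^\pm=\max(\pm v,0)$. Here "local" refers to perturbations of bounded support that vanish on the lid.

Let $v_s(z)$ be the function $\Psi$ for the flat interface $z=s$, and write $v_*=v_{s_*}$. Both $v_0$ and $v_*$ are positive below their interfaces. They are negative above them, because there they are convex and reach $-\sqrt{\rho_1}\,mh$ at the lid. The explicit formulas give $v_*\le v_0$.

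*Step 1: vertical slices.* For $d>|s_*|$ consider $v\in H^1(-d,h)$ with $v(h)=v_0(h)$ and $v(-d)\ge0$. Put
$$I_d(v)=\int_{-d}^h\Big(\tfrac12v'^2+F(z,v)\Big)dz+v_0'(-d)\,v(-d)-c_d,$$
with $c_d$ chosen so that $I_d(v_0)=0$.

Let $s$ be the first zero of $v$. Replacing $v$ by $\min(v,0)$ on $(s,h)$, and $Q^+$ by $Q$, does not increase $I_d$. What remains is a strictly convex quadratic functional on each side of $s$, and it is minimised by $v_s$. The derivative of the minimum with respect to $s$ is
$$\tfrac12\big(v_s'(s+)^2-v_s'(s-)^2+Q(s)\big)=M(s)-\lambda s .$$
Therefore
$$I_d(v)\ge\tfrac12s^2\big(W(s)-\lambda_*\big)\ge0,\qquad I_d(v)=0\iff v\in\{v_0,v_*\}. \tag{12}$$
If $d>d'>|s_*|$ and $v>0$ on $[-d,-d']$, integration by parts gives
$$I_d(v)=I_{d'}(v)+\tfrac12\int_{-d}^{-d'}(v'-v_0')^2\,dz. \tag{13}$$

*Step 2: monotone minimisers in strips.* Minimise
$$\mathcal E_d(\Psi)=\int_{\mathbb R}\Big(\tfrac12\int_{-d}^h\Psi_x^2\,dz+I_d\big(\Psi(x,\cdot)\big)\Big)dx$$
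over functions with admissible slices that equal $v_*$ for $x\le-l$ and $v_0$ for $x\ge l$. The direct method gives a minimum $e(d,l)\ge0$.

The energies of the maximum and minimum of two functions have the same sum as the energies of the functions. By (12), truncation between $v_*$ and $v_0$ therefore does not increase $\mathcal E_d$. Among the minimisers lying between these profiles, choose one with the largest integral over $|x|<l$.

For $t>0$, the maximum of $\Psi$ and $\Psi(\cdot-t,\cdot)$ is admissible, and their minimum is admissible for the translated problem. Thus the maximum is a minimiser, and by our choice it equals $\Psi$. So $\Psi$ is nondecreasing in $x$.

*Step 3: infinite depth.* Choose $l_n$ with $e(n,l_n)\le\inf_le(n,l)+1/n$. The corresponding $\Psi_n$ is minimal, up to an error $1/n$, under all local perturbations supported in $z>-n$. Translate it so that its integral over $(0,1)\times(0,h)$ is the average of those of $v_*$ and $v_0$.

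Caccioppoli's inequality bounds $\Psi_n$ locally in $H^1$. A subsequence converges in $L^2_{\rm loc}$ to a function $\Psi$ with the same normalisation. This function is nondecreasing in $x$ and satisfies $v_*\le\Psi\le v_0$.

It is a local minimiser, by the usual gluing argument. Given a competitor $w$, compare $\Psi_n$ with $w+(1-\zeta)(\Psi_n-\Psi)$, where the cutoff $\zeta$ equals $1$ on the support of $w-\Psi$. Let $n\to\infty$, and then let the measure of $\{0<\zeta<1\}$ tend to zero.

*Step 4: the end states.* The limits of $\Psi$ as $x\to\pm\infty$ are local minimisers for the same reason. Let $v(z)$ be one of them. For $z<s_*$ it is positive, so $v-v_0$ is affine and bounded there, hence constant. By (13), $I:=I_d(v)$ is independent of $d$.

Compare $v$ with $v+\zeta_1(x)\zeta_2(z)(v_0-v)$, using piecewise linear cutoffs. Take $\zeta_1=1$ for $|x|\le r$ and $\zeta_1=0$ for $|x|\ge r+\sqrt r$. Take $\zeta_2=1$ for $z\ge-r$ and $\zeta_2=0$ for $z\le-2r$. By (13), the energy changes by $-2rI+O(\sqrt r)$. Hence $I=0$, and $v\in\{v_0,v_*\}$ by (12). Monotonicity and the normalisation show that the limits are $v_*$ on the left and $v_0$ on the right.

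*Step 5: regularity.* The set $\Sigma=\partial\{\Psi>0\}$ lies in $s_*\le z\le0$, where $Q>0$.

Comparison with harmonic replacements gives $\int_{B_r}|\nabla\Psi|^2\le Cr$ on small balls. The terms of $F$ containing $v^\pm$ are Lipschitz in $v$. By Poincaré's inequality, $\Psi$ therefore minimises $\int_{B_r}(|\nabla\Psi|^2+Q^+\mathbf 1_{\{\Psi>0\}})$ up to an error $Cr^{5/2}$. Such almost-minimisers are locally Lipschitz [18].

In $\{\Psi>0\}$ we have $\Delta\Psi=\sqrt\rho\,\gamma$. In the interior of $\{\Psi\le0\}$, downward variations give $\Delta\Psi\ge\sqrt{\rho_1}\gamma_1\ge0$. On each component of this interior, either $\Psi<0$, or $\Psi\equiv0$ and $\gamma_1=0$. In both cases $\Delta\Psi=\sqrt{\rho_1}\gamma_1$ there.

Since $\gamma>0$, the function $\Psi^+$ minimises the one-phase functional among nonnegative competitors lying below it. The nondegeneracy lemma of [19] uses only these competitors. It gives $\sup_{B_r}\Psi\ge c_2r$, with $c_2>0$, for small balls centred on $\Sigma$.

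Consequently a blow-up $w$ at a point of $\Sigma$ is a global Lipschitz minimiser of $\int(|\nabla w|^2+Q_0\mathbf 1_{\{w>0\}})$ with nondegenerate positive part. Here $Q_0$ is the value of $Q$ at that point. Weiss's quantity
$$r^{-2}\int_{B_r}\big(|\nabla w|^2+Q_0\mathbf 1_{\{w>0\}}\big)-r^{-3}\int_{\partial B_r}w^2$$
is nondecreasing, and is constant only if $w$ is homogeneous of degree one [20]. The proof, by comparison with the homogeneous extension, needs no sign condition on $w$.

For a homogeneous minimiser in the plane, each component of $\{w\ne0\}$ is a half-plane. Two positive half-planes are excluded by harmonic replacement. A homogeneous minimiser with nonzero positive part is thus
$$w=\beta_+(X\cdot e)^+-\beta_-(X\cdot e)^-,\qquad \beta_\pm\ge0,\quad \beta_+^2-\beta_-^2=Q_0, \tag{14}$$
for a unit vector $e$. Its Weiss quantity is $\pi Q_0/2$. This applies to the rescalings of any blow-up at scales $0$ and $\infty$. Hence every blow-up is homogeneous and has the form (14).

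Near $\Sigma$, the function $u=\Psi/\sqrt Q$ is Lipschitz, and $\Delta u$ is bounded and continuous in each phase. Blowing up at a contact point and using (14) shows that $|\nabla u^+|^2-|\nabla u^-|^2=1$ on $\Sigma$ in the viscosity sense. For such solutions, a sufficiently flat free boundary is a $C^{1,\alpha}$ graph [21, Theorem 1.1].

By (14) and nondegeneracy, $\Sigma$ is flat at some scale about each of its points. By Step 4 it is flat at a fixed scale for large $|x|$. Thus $\Sigma$ is a $C^{1,\alpha}$ manifold with the two required ends. It has no closed component, since monotonicity in $x$ makes every component of either phase unbounded.

Schauder estimates and (14) now give (2) classically. The bounds $v_*\le\Psi\le v_0$ show that $\phi$ and $\phi_1$ are bounded and that the lid condition holds. Monotonicity in $x$ makes $z$ monotone along $\Sigma$. ∎

## 6 Solitary-Wave Properties and Comparisons

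Following [5], let $E=\frac12\int\eta^2dx$. By Theorem 3,
$$\eta_\varepsilon(0)\sim\frac{4\varepsilon}{\mathscr A},\qquad E\sim\frac{4\pi\mathscr B\varepsilon}{\mathscr A^2},\qquad \frac{\eta_\varepsilon(0)}{E}\to\frac{\mathscr A}{\pi\mathscr B}.$$
Divide the last limit by its value for $\gamma=\gamma_1=0$. This recovers the equal-energy amplitude ratio of [5], now as a limit of exact solutions:
$$R=\frac{m_0^2-\nu h^2}{U_0^2}=\frac13+\frac{(y-1)(y-2)}3-\frac{\rho\gamma^2h^2}{3\rho_1U_0^2},\qquad y=\frac{\gamma_1h}{U_0}.$$

The dispersion relation gives $y=1+h(\rho\gamma U_0-\lambda)/(\rho_1U_0^2)$. For fixed $\gamma>0$ and $\gamma_1\to+\infty$, we have $U_0\to\infty$ and $y\to1$ from above. Hence $R\to\frac13$ from below. The decrease of $R$ plotted in [5] therefore cannot continue for all $\gamma_1$.

By (3), $\mathscr A$ can vanish only if $4\rho\gamma^2\ge\rho_1\gamma_1^2$. The two vorticities appear to be interchanged in the corresponding condition of [5]. When $\mathscr A=0$, Theorem 1(b) shows that the neglected higher-order terms do not restore symmetric supercritical solitary waves.

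Finally, let $\gamma_1=0$ and let $\gamma>0$ be small. Then $\mathscr A<0$, and Theorem 4 gives a bore with
$$\omega=\gamma\sqrt{\frac{\rho}{3\rho_1}},\qquad U_*=\frac{g(\rho-\rho_1)+\rho_1h\omega^2}{\rho\gamma+2\rho_1\omega},\qquad s_*=h-\frac{U_*}{\omega}.$$
Its height is of order $\gamma^{-2}$, so bores of arbitrarily large height occur. For $\gamma=\gamma_1=0$ there is no bore at all, by Theorem 1(c).

## 7 Conclusion

The BO equation correctly describes small solitary waves on sheared currents whenever $\mathscr A\ne0$. It misses two effects of shear in the deep layer: the speed limit (8), and the bore that travels at that speed.

The speed limit holds for symmetric waves of any amplitude. We have proved that solitary waves fill the whole interval $(U_0,U_*)$ only near $\mathscr A=0$. Whether they do so throughout the range of Theorem 4 remains open. So does the existence of large bores for $\gamma_1<0$.
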